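\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Uniqueness for sums of shifted Gaussians]{Uniqueness for sums of shifted Gaussians along spheres and algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask when an infinite sum of shifted Gaussians is determined by its values on an arbitrarily small piece of one curved hypersurface. In dimension three or more, a spherical cap suffices for every separated set of shifts. In the plane, a circular arc suffices if the shape parameter of the Gaussian exceeds $\pi/2$ times the density of the shifts. This constant is sharp for every lattice, and at the critical value the answer depends on the center and the area of the circle.

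For lattice shifts we treat all real algebraic hypersurfaces and compute the critical shape parameter from the leading form of the defining polynomial. As an application, we show that congruent copies of any curved algebraic arc provide stable sampling, however large the spacing between them.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Spheres and circles}
Let $d\geq2$ and let $\Gamma\subset\R^d$ be \emph{separated}, meaning that the distances between its points are bounded below. For $a>0$ and $1\leq p\leq\infty$ we consider the space
\begin{equation}\label{eq_V}
V^p_a(\Gamma):=\Big\{f(x)=\sum_{\gamma\in\Gamma}c_\gamma e^{-a|x-\gamma|^2}:\ c\in\ell^p(\Gamma)\Big\}.
\end{equation}
A set $E\subset\R^d$ is a \emph{uniqueness set} (US) for this space if no non-zero member of the space vanishes on $E$. Our problem is to decide when a single piece of a hypersurface is a US. With $a=1/(4t)$ this is an inverse problem for the heat equation: heat is released at the points of $\Gamma$, and the amounts are to be recovered from the temperature on $E$ at the single time $t$.

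On the real line, sampling in Gaussian shift-invariant spaces is governed by density \cite{grs}. In the plane, Romero, Ulanovskii and Zlotnikov found that one straight line can be enough. The next statement is contained in \cite[Theorems 1.3 and 3.1]{ruz}.

\begin{theorem}\label{th_lines}
Let $a>0$. A line with irrational slope is a US for $V^\infty_a(\Z^2)$. A line with rational or infinite slope is not a US for $V^1_a(\Z^2)$.
\end{theorem}

The proof uses that, up to a Gaussian factor, the restriction of $f$ to a line is a series of exponentials. This structure is lost on a curve, and to our knowledge no analogue of Theorem \ref{th_lines} is available even for a circle. The work of Agranovsky and Quinto \cite{aq} does cover arbitrary planar sets, but it concerns compactly supported initial data whose temperature vanishes on the set at \emph{all} times.

Our first result requires no arithmetic structure. By a \emph{spherical cap} we mean a non-empty relatively open subset of a sphere of positive radius. For $\Gamma\subset\R^2$ we write
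\[
D(\Gamma):=\limsup_{R\to\infty}\frac{\#\{\gamma\in\Gamma:|\gamma|\leq R\}}{\pi R^2}.
\]

\begin{theorem}\label{th_sphere}
Let $\Gamma\subset\R^d$ be separated and let $E$ be a spherical cap.
\begin{itemize}
\item[(a)] If $d\geq3$, then $E$ is a US for $V^\infty_a(\Gamma)$ for every $a>0$.
\item[(b)] If $d=2$ and $a>\frac\pi2D(\Gamma)$, then $E$ is a US for $V^\infty_a(\Gamma)$.
\end{itemize}
\end{theorem}

The shape parameter plays no role in Theorem \ref{th_lines}, so one might suspect that the restriction in part (b) is an artifact. In fact it is sharp for every lattice, and for lattices we can give a complete answer.

\begin{theorem}\label{th_circle}
Let $\Gamma\subset\R^2$ be a lattice of covolume $v$, let $E$ be an arc of the circle with center $b$ and radius $r>0$, and let $1\leq p\leq\infty$.
\begin{itemize}
\item[(a)] If $a>\pi/(2v)$, then $E$ is a US for $V^p_a(\Gamma)$.
\item[(b)] If $a<\pi/(2v)$, then $E$ is not a US for $V^p_a(\Gamma)$.
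\item[(c)] If $a=\pi/(2v)$, then $E$ fails to be a US for $V^p_a(\Gamma)$ if and only if
\[
b\in\Gamma\qquad\text{and}\qquad \pi r^2>4v/p.
\]
\end{itemize}
\end{theorem}

For example, heat sources on $\Z^2$ can be identified from any circular arc at every time $t<1/(2\pi)$, and from no circle at any time $t>1/(2\pi)$.

\subsection{Algebraic hypersurfaces}
A \emph{patch} is a non-empty relatively open subset of
\[
\{x\in\R^d:\ P(x)=0,\ \nabla P(x)\neq0\},
\]
where $P$ is an irreducible real polynomial. The patch determines $P$ up to a constant factor, and we call it \emph{curved} if $\deg P\geq2$. We write $P^\circ$ for the \emph{leading form} of $P$, its homogeneous part of top degree.

If $d=2$ and $P^\circ$ has no zero in $\R^2\setminus\{0\}$, then
\begin{equation}\label{eq_q}
P^\circ=\mathrm{const}\cdot q_1\cdots q_n,
\end{equation}
where the $q_j$ are positive definite quadratic forms of determinant $1$, unique up to order. In this case we set
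\[
q:=q_1+\dots+q_n,\qquad \|q\|:=\max_{|x|=1}q(x).
\]

\begin{theorem}\label{th_plane}
Let $\Gamma\subset\R^2$ be a lattice of covolume $v$. Let $E$ be a finite union of curved patches, and let $P$ be the product of their polynomials, each counted once.
\begin{itemize}
\item[(a)] If $P^\circ$ has a zero in $\R^2\setminus\{0\}$, then $E$ is a US for $V^\infty_a(\Gamma)$ for every $a>0$.
\item[(b)] Otherwise, put
\begin{equation}\label{eq_crit}
a_*:=\frac{\pi}{2v\|q\|}.
\end{equation}
Then $E$ is a US for $V^\infty_a(\Gamma)$ if $a>a_*$, and it is not a US for $V^1_a(\Gamma)$ if $a<a_*$.
\end{itemize}
\end{theorem}

Thus an arc of a parabola or of a hyperbola is always a US, even if the asymptotes have rational slopes. For $v=1$, the critical parameter is $\pi/(2\lambda)$ for an ellipse with axis ratio $\lambda\geq1$, it is $\pi/(2n)$ for a union of $n$ circles, and it is $\pi/(4\sqrt2)$ for the curve $x_1^4+x_2^4=1$. It depends neither on the size and position of the curve nor on the shape of the lattice. Each $q_j$ has trace at least $2$, so in general
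\begin{equation}\label{eq_trace}
a_*\leq\frac{\pi}{v\deg P}.
\end{equation}

In higher dimensions, the only curved patches that can fail are cylinders over the curves of Theorem \ref{th_plane}(b). Let $\Gamma^*$ denote the dual lattice.

\begin{theorem}\label{th_high}
Let $\Gamma\subset\R^d$ be a lattice, $d\geq3$, and let $E$ be a curved patch with polynomial $P$. The subspace
\[
W:=\{k\in\Gamma^*:\ k\cdot\nabla P\equiv0\}^\perp
\]
has dimension at least $2$, and the following hold.
\begin{itemize}
\item[(a)] If $\dim W\geq3$, then $E$ is a US for $V^\infty_a(\Gamma)$ for every $a>0$.
\item[(b)] If $\dim W=2$, then the conclusions of Theorem \ref{th_plane} hold for $E$, with $P|_W$ in place of $P$ and with $v$ the covolume of $\Gamma\cap W$ in $W$.
\end{itemize}
\end{theorem}

For a given lattice and curved patch, these theorems decide the problem for all values of $a$ with at most one exception. We settle the exceptional value $a=a_*$ only for circles, and we prove non-uniqueness only for lattices.

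\subsection{Sampling trajectories}
In mobile sampling a field is measured along curves, and one asks for stable reconstruction \cite{uv,gruv}. For $V^2_a(\Z^2)$, parallel lines with a rational slope must have a certain minimal density, whereas any positive lower density suffices for an irrational slope \cite{ruz}. Curved arcs need neither a minimal density nor an arithmetic condition. Recall that a set is \emph{relatively dense} if it meets every ball of some fixed radius.

\begin{theorem}\label{th_samp}
Let $\Gamma\subset\R^2$ be a lattice, let $a>0$, and let $A$ be a compact arc of positive length in a curved patch. Let $A_j=b_j+\rho_jA$, where the $\rho_j$ are orthogonal matrices and the distinct points $b_j$ form a separated and relatively dense set. Then there is $C>0$ such that
\[
C^{-1}\|f\|_2^2\leq\sum_j\int_{A_j}|f|^2\,ds\leq C\|f\|_2^2,\qquad f\in V^2_a(\Gamma).
\]
\end{theorem}

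\subsection{Organization}
Section \ref{sec_pre} fixes the notation. Sections \ref{sec_u} and \ref{sec_nu} contain the two halves of the lattice case. They rest on the periodicity of the complex zeros of $f$ in the imaginary directions, which was combined with Jensen's formula in one variable in \cite{grs}. In several variables we use Ronkin's function \cite{ro,pr} instead. Theorems \ref{th_plane} and \ref{th_high} are deduced in Section \ref{sec_alg}, and Theorem \ref{th_circle} in Section \ref{sec_circ}. Section \ref{sec_sph}, where no periodicity is available, proves Theorem \ref{th_sphere}. Section \ref{sec_samp} treats sampling, and Section \ref{sec_post} supplies the proofs of two auxiliary lemmas.

\section{Preliminaries}\label{sec_pre}
The letter $C$ denotes positive constants that may change from line to line, and $X\lesssim Y$ means $X\leq CY$. The dot product is extended bilinearly to $\C^d$. For a polynomial $P$ we put $Z_P:=\{z\in\C^d:P(z)=0\}$.

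To $f\in V^\infty_a(\Gamma)$ we associate the entire function
\begin{equation}\label{eq_F}
F(z):=e^{az\cdot z}f(z)=\sum_{\gamma\in\Gamma}c_\gamma e^{-a|\gamma|^2}e^{2a\gamma\cdot z}.
\end{equation}
On $i\R^d$ this is an absolutely convergent trigonometric series, so $F\equiv0$ only if $c=0$. Moreover,
\begin{equation}\label{eq_M}
M_F(x):=\sup_{y\in\R^d}|F(x+iy)|\leq e^{a|x|^2}\sum_{\gamma\in\Gamma}|c_\gamma|e^{-a|x-\gamma|^2}\lesssim e^{a|x|^2}.
\end{equation}

\begin{lemma}\label{lem_patch}
The polynomial $P$ of a patch is irreducible over $\C$, and every entire function that vanishes on the patch vanishes on $Z_P$.
\end{lemma}
\begin{proof}
If $P$ were reducible over $\C$, it would be a constant multiple of $Q\overline Q$, and its gradient would vanish at all its real zeros. Near a point of the patch, $Z_P$ is the graph of a holomorphic function that is real for real arguments. Hence the entire function vanishes on an open subset of the regular part of $Z_P$. By irreducibility, this regular part is connected and dense in $Z_P$.
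\end{proof}

Now let $\Gamma$ be a lattice of covolume $v$. The lattice $\Pi:=(\pi/a)\Gamma^*$ has covolume $|\Pi|=(\pi/a)^d/v$. We call an entire function \emph{periodic} if it is invariant under translations by $i\Pi$. The function \eqref{eq_F} is periodic. Conversely, every periodic entire function has an expansion as on the right of \eqref{eq_F}, and Cauchy's estimate on $\{\re z=\gamma\}$ gives
\begin{equation}\label{eq_cauchy}
|c_\gamma|\leq M_F(\gamma)e^{-a|\gamma|^2}.
\end{equation}

The \emph{Ronkin function} of a periodic entire function $F\not\equiv0$ is
\[
N_F(x):=\frac1{|\Pi|}\int_{\R^d/\Pi}\log|F(x+iy)|\,dy.
\]
It is finite and convex, because $N_F(\re z)$ is plurisubharmonic. Its second derivatives count the zeros of $F$; see \cite{ro,pr}. We need this fact in the following form. For a unit vector $e\in\R^d$, let $dm$ be Lebesgue measure on $H_e:=\{w\in\C^d:w\cdot e=0\}$. Fix $0\leq\chi\in C_c^\infty(\R^d)$ with $\sum_{k\in\Pi}\chi(\cdot+k)=1$.

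\begin{lemma}\label{lem_hess}
For every periodic entire $F\not\equiv0$ and every $\varphi\in C^\infty_c(\R^d)$,
\[
\int_{\R^d}N_F\,\partial_e^2\varphi\,dx=\frac{2\pi}{|\Pi|}\int_{H_e}\ \sum_{z\in w+\C e,\ F(z)=0}\varphi(\re z)\,\chi(\im z)\,dm(w),
\]
where the zeros on each line are counted with multiplicity.
\end{lemma}

At the critical parameter we shall also compare $N_F$ with $\log M_F$.

\begin{lemma}\label{lem_max}
Let $g\not\equiv0$ be a $2\pi i$-periodic entire function of finite order on $\C$. Suppose that every strip $\{s\leq\re w<s+1\}$ contains at most $K$ zeros of $g$ modulo $2\pi i$, counted with multiplicity. Then
\[
\log|g(w)|\leq\frac1{2\pi}\int_0^{2\pi}\log|g(\re w+iy)|\,dy+4K,\qquad w\in\C.
\]
\end{lemma}

Lemmas \ref{lem_hess} and \ref{lem_max} are proved in Section \ref{sec_post}.

\section{Uniqueness along algebraic hypersurfaces}\label{sec_u}
Let $\Gamma\subset\R^d$ be a lattice. We call a non-constant polynomial $P$ \emph{admissible} if it is a product of pairwise non-proportional real polynomials $P_j$ that are irreducible over $\C$ and satisfy
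\[
k\cdot\nabla P_j\not\equiv0,\qquad k\in\Gamma^*\setminus\{0\}.
\]
Real translations of the variable preserve both admissibility and the leading form.

For an admissible $P$, the hypersurfaces $Z_{P_j}+ik$, $k\in\Pi$, are pairwise distinct. Indeed, suppose that $P_j(z-ik)=\lambda P_l(z)$. Comparing leading forms shows that $\lambda$ is real, and conjugation gives $P_j(z+ik)=\lambda P_l(z)$. Thus the polynomial $P_j$ has period $2ik$. This forces $k\cdot\nabla P_j\equiv0$, so $k=0$ and $j=l$.

For a unit vector $e$ with $P^\circ(e)\neq0$ and for $0\leq\varphi\in C_c^\infty(\R^d)$, define
\[
I_e(P,\varphi):=\int_{H_e}\ \sum_{z\in w+\C e,\ P(z)=0}\varphi(\re z)\,dm(w)\in[0,\infty],
\]
again counting multiplicities.

\begin{lemma}\label{lem_unfold}
Let $P$ be admissible and let $F\not\equiv0$ be a periodic entire function that vanishes on $Z_P$. Then
\[
\int_{\R^d}N_F\,\partial^2_e\varphi\,dx\geq\frac{2\pi}{|\Pi|}\,I_e(P,\varphi).
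\]
Equality holds if the zero divisor of $F$ is $\sum_{k\in\Pi}(Z_P+ik)$.
\end{lemma}
\begin{proof}
The polynomials $P(\cdot-ik)$, $k\in\Pi$, are square-free and pairwise coprime. Write $z=w+\zeta e$. Their discriminants and pairwise resultants with respect to $\zeta$ are non-zero polynomials in $w$. Hence, for almost every $w$, their zeros on $w+\C e$ are simple and pairwise distinct. All of them are zeros of $F$.

We keep only these zeros in Lemma \ref{lem_hess}, and translate by $-ik$ in the term that comes from $P(\cdot-ik)$. The claim follows from $\sum_k\chi(\im z+k)=1$. Under the last hypothesis no zeros have been discarded.
\end{proof}

\begin{proposition}\label{prop_u}
Let $d\geq2$ and let $P$ be admissible. Suppose that the function $F$ associated with some non-zero $f\in V^\infty_a(\Gamma)$ vanishes on $Z_P$. Then $d=2$, the form $P^\circ$ has no zero in $\R^2\setminus\{0\}$, and $a\leq a_*$.
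\end{proposition}
\begin{proof}
\noindent{\bf Step 1}. The convex function $N_F$ lies above an affine function, and $N_F(x)\leq a|x|^2+C$ by \eqref{eq_M}. Hence, along a sequence $R\to\infty$, the functions $N_R(x):=R^{-2}N_F(Rx)$ converge locally uniformly to a convex function $N$ with
\begin{equation}\label{eq_N}
0\leq N(x)\leq a|x|^2.
\end{equation}
Fix $e$ with $P^\circ(e)\neq0$. Applying Lemma \ref{lem_unfold} to $\varphi(\cdot/R)$ and rescaling both integrals, we obtain
\begin{equation}\label{eq_scale}
R^d\int N_R\,\partial_e^2\varphi\,dx\geq\frac{2\pi}{|\Pi|}R^{2d-2}\,I_e\big(P(R\,\cdot),\varphi\big).
\end{equation}
On each line $w+\C e$, the zeros of $P(R\,\cdot)$ converge to those of $P^\circ$. By Fatou's lemma,
\[
\liminf_{R\to\infty}I_e\big(P(R\,\cdot),\varphi\big)\geq I_e(P^\circ,\varphi).
\]
The right-hand side is positive when $\varphi(0)>0$, since the zeros of $P^\circ$ on $w+\C e$ tend to $0$ with $w$. Therefore \eqref{eq_scale} forces $2d-2\leq d$. So $d=2$, and
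\begin{equation}\label{eq_lim}
\int N\,\partial^2_e\varphi\,dx\geq\frac{2a^2v}{\pi}\,I_e(P^\circ,\varphi).
\end{equation}

\noindent{\bf Step 2}. Complete $e$ to an orthonormal basis $e,e'$ and factor
\[
P^\circ(\zeta e+\eta e')=P^\circ(e)\prod_\tau(\zeta-\tau\eta).
\]
The contribution of a root $\tau$ to $I_e(P^\circ,\varphi)$ is
\[
\int_{\R^2}\varphi\big((s\re\tau-t\im\tau)e+se'\big)\,ds\,dt.
\]
If $\tau$ is real and $\varphi(0)>0$, this is infinite, which contradicts \eqref{eq_lim}. Hence $P^\circ$ has no zero in $\R^2\setminus\{0\}$, and each root contributes $|\im\tau|^{-1}\int\varphi$.

A pair $\tau,\overline\tau$ corresponds to a factor in \eqref{eq_q}, given for real $\zeta,\eta$ by
\[
q_j(\zeta e+\eta e')=|\zeta-\tau\eta|^2/|\im\tau|.
\]
In particular $q_j(e)=|\im\tau|^{-1}$, and so $I_e(P^\circ,\varphi)=2q(e)\int\varphi$. Now \eqref{eq_lim} says that $\partial_e^2N\geq4a^2vq(e)/\pi$ in the sense of distributions. Since $N$ is continuous, \eqref{eq_N} yields
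\[
2a\geq N(e)+N(-e)-2N(0)\geq\frac{4a^2v}{\pi}\,q(e).
\]
This holds for every unit vector $e$, so $a\leq a_*$.
\end{proof}

\section{Non-uniqueness along algebraic curves}\label{sec_nu}
We now construct a periodic function whose growth matches the lower bound just obtained.

\begin{proposition}\label{prop_nu}
Let $\Gamma\subset\R^2$ be a lattice of covolume $v$, and let $P$ be an admissible polynomial whose leading form has no zero in $\R^2\setminus\{0\}$. Then there is a periodic entire function $F_P$ with zero divisor $\sum_{k\in\Pi}(Z_P+ik)$ such that
\begin{equation}\label{eq_growth}
\log M_{F_P}(x)\leq\frac{2a^2v}{\pi}\,q(x)+o(|x|^2),\qquad|x|\to\infty.
\end{equation}
If $P$ is even, then $F_P$ can be taken to be even.
\end{proposition}
\begin{proof}
Choose a basis $\gamma_1,\gamma_2$ of $\Gamma$ and use the coordinates
\begin{equation}\label{eq_w}
w=(w_1,w_2):=(2a\gamma_1\cdot z,\ 2a\gamma_2\cdot z),
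\end{equation}
in which the periods become $2\pi i\Z^2$.

\noindent{\bf Step 1}. Up to a constant factor,
\[
P^\circ=\prod_{j=1}^n\big((w_1-\sigma_jw_2)^2+t_j^2w_2^2\big),\qquad\sigma_j\in\R,\quad t_j>0.
\]
For fixed $w_2=\eta$, the polynomial $P$ has $2n$ roots in $w_1$. They can be labeled so that
\begin{equation}\label{eq_roots}
\zeta_j^\pm(\eta)=(\sigma_j\pm it_j)\eta+o(|\eta|),\qquad|\eta|\to\infty.
\end{equation}
For large $|\eta|$, the two groups of roots are distinguished by the sign of $\im(\zeta/\eta)$. Hence the sum of each group is holomorphic near infinity, and with $T:=t_1+\dots+t_n$ we have
\begin{equation}\label{eq_s}
s(\eta):=\sum_{j=1}^n\big(\zeta^+_j(\eta)-\zeta^-_j(\eta)\big)=2iT\eta+\beta_0+\frac{\beta_1}\eta+O(|\eta|^{-2}).
\end{equation}
Define
\[
G(w):=(-1)^n\prod_{j,\pm}2\sinh\frac{w_1-\zeta^\pm_j(w_2)}2.
\]
This expression is symmetric in the roots, so $G$ is entire. It is $2\pi i$-periodic in $w_1$, because the number of factors is even. Its zero divisor is the sum of the translates of $Z_P$ by $2\pi i\Z\times\{0\}$.

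Suppose that $\im w_2\geq K(1+|\re w|)$ with $K$ large. By \eqref{eq_roots}, there is $c>0$ such that
\[
\re(w_1-\zeta_j^+)\geq c|\im w_2|,\qquad\re(w_1-\zeta_j^-)\leq-c|\im w_2|.
\]
For $\im w_2\leq-K(1+|\re w|)$ the two groups exchange roles. Therefore
\begin{equation}\label{eq_G}
G(w)=e^{\mp s(w_2)/2}\big(1+O(e^{-c|\im w_2|})\big),\qquad\pm\im w_2\geq K(1+|\re w|).
\end{equation}

\noindent{\bf Step 2}. For $l\geq1$ put
\[
G_l(w):=G(w_1,w_2+2\pi il)\,G(w_1,w_2-2\pi il)\exp\Big(-4\pi Tl+\frac{\beta_1}{2\pi il}\Big).
\]
Let $R:=1+|w|$. After enlarging $K$, \eqref{eq_s} and \eqref{eq_G} give
\begin{equation}\label{eq_tail}
G_l(w)=1+O(R/l^2),\qquad l\geq KR.
\end{equation}
Hence the product
\[
F_P(w):=\exp\Big(\frac{Tw_2^2}{2\pi}+\frac{\beta_0w_2}{2\pi i}\Big)\,G(w)\prod_{l\geq1}G_l(w)
\]
converges locally uniformly. It has the required divisor and is $2\pi i$-periodic in $w_1$.

When $w_2$ is replaced by $w_2+2\pi i$, the partial product $G\,G_1\cdots G_L$ is multiplied by
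\[
\frac{G(w_1,w_2+2\pi i(L+1))}{G(w_1,w_2-2\pi iL)}.
\]
By \eqref{eq_s} and \eqref{eq_G}, this quotient tends to $\exp(-2iTw_2+2\pi T-\beta_0)$ as $L\to\infty$. The exponential prefactor is multiplied by the reciprocal of this limit. Thus $F_P$ is periodic.

If $P$ is even, then $s$ is odd, so $\beta_0=0$. Also $G$ and all $G_l$ are even. Hence $F_P$ is even.

\noindent{\bf Step 3}. By periodicity, it suffices to estimate $F_P$ for $|\im w_1|,|\im w_2|\leq\pi$. Write $\re w=(\xi_1,\xi_2)$ and $u_j:=\xi_1-\sigma_j\xi_2$. We use \eqref{eq_roots}, the bound $|2\sinh(\zeta/2)|\leq2e^{|\re\zeta|/2}$, and the identity $|u+y|+|u-y|=2\max(|u|,|y|)$ for real $u,y$. They give, uniformly for $0\leq l\leq KR$,
\[
\log|G(w_1,w_2\pm2\pi il)|\leq\sum_{j=1}^n\max\big(|u_j|,2\pi lt_j\big)+o(R).
\]
Consequently, $\log|G(w)|\leq CR$ and
\[
\log|G_l(w)|\leq2\sum_{j=1}^n\big(|u_j|-2\pi lt_j\big)_++o(R),\qquad1\leq l\leq KR.
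\]
The factors with $l>KR$ contribute $O(1)$ by \eqref{eq_tail}. Since $\sum_{l\geq1}(|u|-2\pi lt)_+\leq u^2/(4\pi t)$, we conclude that
\[
\log|F_P(w)|\leq\frac1{2\pi}\sum_{j=1}^n\frac{u_j^2+t_j^2\xi_2^2}{t_j}+o(R^2).
\]
Each summand is a quadratic form in $\xi$ of determinant $1$ that divides $P^\circ$. The change of variables \eqref{eq_w} has determinant $\pm4a^2v$. So, in the variable $x=\re z$, the summands are the forms $4a^2v\,q_j(x)$. This proves \eqref{eq_growth}.
\end{proof}

\section{Proof of Theorems \ref{th_plane} and \ref{th_high}}\label{sec_alg}
\begin{proof}[Proof of Theorem \ref{th_plane}]
A polynomial in two variables that is constant in some direction splits into linear factors over $\C$. By Lemma \ref{lem_patch}, $P$ is therefore admissible, and if $f$ vanishes on $E$, then $F$ vanishes on $Z_P$. Proposition \ref{prop_u} now gives part (a) and the first assertion of part (b).

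If $a<a_*$, then \eqref{eq_growth} gives $M_{F_P}(x)\lesssim e^{(a-\varepsilon)|x|^2}$ for some $\varepsilon>0$. By \eqref{eq_cauchy}, the coefficients of $F_P$ satisfy $|c_\gamma|\lesssim e^{-\varepsilon|\gamma|^2}$. Hence $e^{-a|x|^2}F_P(x)$ is a non-zero element of $V^1_a(\Gamma)$ that vanishes at all real zeros of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_high}]
Write $z=z'+z''$ according to the decomposition $\R^d=W\oplus W^\perp$, so that $P(z)=P(z')$. As $P$ is irreducible over $\C$ and not linear, $\dim W\geq2$.

The space $W^\perp$ is spanned by vectors of $\Gamma^*$. Hence $\Gamma_W:=\Gamma\cap W$ is a lattice in $W$, whose dual is $\{k':k\in\Gamma^*\}$. If $k\in\Gamma^*$ and $k'\cdot\nabla P\equiv0$, then $k\cdot\nabla P\equiv0$, and so $k'=0$. Thus $P|_W$ is admissible for $\Gamma_W$.

Suppose that a non-zero $f\in V^\infty_a(\Gamma)$ vanishes on $E$. As in the treatment of rational slopes in \cite{ruz}, we group the terms of \eqref{eq_F} by cosets of $\Gamma_W$:
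\[
F(z'+z'')=\sum_\ell e^{-a|\ell|^2}F_\ell(z')\,e^{2a\ell\cdot z''},\qquad
F_\ell(z'):=\sum_{\gamma''=\ell}c_\gamma e^{-a|\gamma'|^2}e^{2a\gamma'\cdot z'}.
\]
If $P(z')=0$, the left-hand side vanishes for all $z''$, and therefore $F_\ell(z')=0$ for every $\ell$. Choose $\ell$ with $F_\ell\not\equiv0$. Then $e^{-a|x'|^2}F_\ell(x')$ is a translate of a non-zero element of $V^\infty_a(\Gamma_W)$. Proposition \ref{prop_u}, applied in $W$ to the corresponding translate of $P|_W$, gives all the uniqueness assertions.

Finally, let $\dim W=2$ and $a<a_*$. The preceding proof provides a non-zero $g\in V_a^1(\Gamma_W)$ that vanishes at the real zeros of $P|_W$. The function $g(x')e^{-a|x''|^2}$ belongs to $V^1_a(\Gamma)$ and vanishes on $E$.
\end{proof}

\section{Proof of Theorem \ref{th_circle}}\label{sec_circ}
For a circle $q(x)=|x|^2$, so parts (a) and (b) follow from Theorem \ref{th_plane}. For part (c), let $a=\pi/(2v)$, so that $2\pi/|\Pi|=a$. Let $F_0$ be the even function that Proposition \ref{prop_nu} provides for $P(z)=z\cdot z-r^2$, and let $N_0$ be its Ronkin function.

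\noindent{\bf Step 1}. We compute $N_0$. Equality holds in Lemma \ref{lem_unfold}, and $P$ is invariant under every rotation $\rho$. Hence $N_0\circ\rho-N_0$ has vanishing second derivatives. This function is also even and vanishes at $0$, so it is zero. Thus $N_0$ is radial.

Parametrize $Z_P$ by $z=r(\cos\zeta,\sin\zeta)$, with $\zeta=\theta+is\in\C/2\pi\Z$. Then
\[
|\re z|=r\cosh s,\qquad|dz_1/d\zeta|^2+|dz_2/d\zeta|^2=r^2\cosh2s.
\]
Adding the identities of Lemma \ref{lem_unfold} for the two coordinate directions, we find that $\Delta N_0$ is the image of $ar^2\cosh(2s)\,d\theta\,ds$ under the map $\zeta\mapsto\re z$. The disk $\{|x|\leq t\}$, $t\geq r$, therefore has mass $4\pi at\sqrt{t^2-r^2}$. So the radial derivative of $N_0$ at $|x|=t$ equals $2a\sqrt{t^2-r^2}$, and
\begin{equation}\label{eq_N0}
N_0(x)=a|x|^2-ar^2\log(1+|x|)+O(1).
\end{equation}

\noindent{\bf Step 2}. We prove that the two conditions in part (c) imply non-uniqueness. For a conic, \eqref{eq_roots} holds with error $O(1)$ for all $\eta\in\C$. In the coordinates \eqref{eq_w}, the zeros of $F_0(\cdot,w_2)$ modulo $2\pi i$ are the points $\zeta_1^\pm(w_2+2\pi il)$, $l\in\Z$. Their real parts are uniformly bounded perturbations of two arithmetic progressions with difference $2\pi t_1$. Hence L emma \ref{lem_max} applies to $F_0(\cdot,w_2)$ with $K$ independent of $w_2$. The same holds with the two variables exchanged.

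Using the lemma once in each variable gives $\log M_{F_0}\leq N_0+C$. By \eqref{eq_cauchy} and \eqref{eq_N0}, the coefficients of $F_0$ satisfy
\[
|c_\gamma|\lesssim(1+|\gamma|)^{-ar^2}.
\]
They belong to $\ell^p(\Gamma)$ if $ar^2>2/p$, which is the condition $\pi r^2>4v/p$. This settles the case $b=0$, and the case $b\in\Gamma$ follows by translation.

\noindent{\bf Step 3}. Conversely, let a non-zero $f\in V^p_a(\Gamma)$ vanish on $E$. Then $F$ vanishes on each of the distinct conics $b+Z_P+ik$, $k\in\Pi$. So $H(z):=F(z)/F_0(z-b)$ is entire and periodic. By \eqref{eq_M} and \eqref{eq_N0},
\[
N_H(x)=N_F(x)-N_0(x-b)\leq2a\,b\cdot x+C\log(2+|x|).
\]
Since $N_H$ is convex, it follows that $N_H(x)=2a\,b\cdot x+\mathrm{const}$.

The function $H$ has no zeros. Otherwise, by Hurwitz's theorem, it would have zeros on an open set of parallel complex lines $w+\C e$, and Lemma \ref{lem_hess} would give $\partial_e^2N_H\neq0$. Consequently $H(z)=\exp(2a\gamma\cdot z+h(z))$, with $\gamma\in\Gamma$ and $h$ entire and periodic. The mean of $h(x+iy)$ over $y$ does not depend on $x$. Hence $N_H(x)=2a\gamma\cdot x+\mathrm{const}$, and $b=\gamma\in\Gamma$.

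Finally, \eqref{eq_N0} and \eqref{eq_M} now give
\[
(1+|x|)^{-ar^2}\lesssim e^{N_F(x)-a|x|^2}\leq\sum_{\gamma\in\Gamma}|c_\gamma|e^{-a|x-\gamma|^2}.
\]
The right-hand side belongs to $L^p(\R^2)$, so $ar^2>2/p$. \qed

\section{Proof of Theorem \ref{th_sphere}}\label{sec_sph}
After translating $\Gamma$, we may assume that $E$ lies on the sphere $\{|x|=r\}$. Suppose that a non-zero $f\in V^\infty_a(\Gamma)$ vanishes on $E$. Passing to its real or imaginary part, we may take the coefficients real. Put $b_\gamma:=c_\gamma e^{-a|\gamma|^2}$ and $\kappa:=2ar$. By Lemma \ref{lem_patch}, the function
\[
\Phi(\xi):=F\big(\xi/(2a)\big)=\sum_{\gamma\in\Gamma}b_\gamma e^{\gamma\cdot\xi}
\]
vanishes on $\{\xi\in\C^d:\xi\cdot\xi=\kappa^2\}$. By \eqref{eq_M},
\begin{equation}\label{eq_S}
|\Phi(x+iy)|\leq S(x):=\sum_{\gamma\in\Gamma}|b_\gamma|e^{\gamma\cdot x}\lesssim e^{|x|^2/(4a)}.
\end{equation}

\medskip
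\noindent{\bf Part (a)}. We first find distant points at which the series $S$ is dominated by a bounded cluster of terms. The function $\log S$ is convex and is $O(1+|x|^2)$, so its gradient is $O(1+|x|)$. Let $e_1,\dots,e_d$ be the standard basis. The second differences
\[
\log S(x+e_j)+\log S(x-e_j)-2\log S(x)
\]
are non-negative. By telescoping, their averages over the cube $[R,2R]^d$ are bounded as $R\to\infty$. Hence there are points $x_\nu$, with $|x_\nu|\to\infty$, at which all $d$ differences are bounded uniformly in $\nu$.

In terms of the probability weights $p_\gamma:=|b_\gamma|e^{\gamma\cdot x_\nu}/S(x_\nu)$, this says that $\sum_{\gamma,\gamma'}p_\gamma p_{\gamma'}e^{(\gamma-\gamma')\cdot e_j}\leq C$ for each $j$. By symmetry,
\[
\sum_{\gamma,\gamma'}p_\gamma p_{\gamma'}e^{|\gamma-\gamma'|_\infty}\leq C.
\]
So $\sum_\gamma p_\gamma e^{|\gamma-\gamma'|_\infty}\leq C$ for some $\gamma'$. At least half of the weight then lies within a bounded distance of $\gamma'$. Since $\Gamma$ is separated, one point $\gamma_\nu$ within that distance has $p_{\gamma_\nu}\geq1/C$. The numbers
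\[
\beta^\nu_t:=b_{\gamma_\nu+t}\,e^{t\cdot x_\nu}/b_{\gamma_\nu},\qquad t\in\Gamma-\gamma_\nu,
\]
therefore satisfy
\begin{equation}\label{eq_beta}
\beta_0^\nu=1,\qquad\sum_t|\beta^\nu_t|\,e^{|t|_\infty}\leq C.
\end{equation}

Let $\omega_\nu:=x_\nu/|x_\nu|$. For large $\nu$ and $|s|\leq1/(2\sqrt d)$, put
\[
R_\nu(s):=\sqrt{(|x_\nu|+s)^2-\kappa^2}.
\]
If $y\perp\omega_\nu$ and $|y|=R_\nu(s)$, then $\Phi(x_\nu+s\omega_\nu+iy)=0$. We divide this equation by the term with index $\gamma_\nu$ and average over $y$. The result is
\begin{equation}\label{eq_J}
\sum_t\beta^\nu_t\,e^{s\omega_\nu\cdot t}\,J\big(R_\nu(s)\dist(t,\R\omega_\nu)\big)=0,
\end{equation}
where $J$ is the radial profile of the Fourier transform of the uniform probability measure on $S^{d-2}$. The function $J$ is continuous and $J(0)=1$. Since $d\geq3$, it tends to $0$ at infinity. As $R_\nu(s)/R_\nu(0)\to1$, replacing $R_\nu(s)$ by $R_\nu(0)$ in \eqref{eq_J} changes the sum by $o(1)$.

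By \eqref{eq_beta}, we may pass to a subsequence along which $\omega_\nu\to\omega$ and the measures
\[
\sum_t\beta_t^\nu\,J\big(R_\nu(0)\dist(t,\R\omega_\nu)\big)\,\delta_t
\]
converge weakly to a measure $\lambda$ with $\int e^{|t|_\infty}d|\lambda|<\infty$. The decay of $J$ shows that $\lambda$ is supported on the line $\R\omega$, and the separation of $\Gamma$ shows that $\lambda(\{0\})=1$. On the other hand, \eqref{eq_beta} and \eqref{eq_J} give
\[
\int e^{s\omega\cdot t}\,d\lambda(t)=0,\qquad|s|\leq1/(2\sqrt d).
\]
By uniqueness for the Laplace transform on a line, $\lambda=0$. This is a contradiction.

\medskip
\noindent{\bf Part (b)}. We construct a solution of $\Delta u=\kappa^2u$ outside $\Gamma$ that has Gaussian decay, and then count its poles. The second step divides by a positive solution and uses the similarity principle \cite{ve}, a strategy taken from the work of Kenig, Silvestre and Wang on Landis' conjecture \cite{ksw}.

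\noindent{\bf Step 1}. The function $U(\xi):=\Phi(\xi)/(\kappa^2-\xi\cdot\xi)$ is entire. Given $\xi$, there is a circle in the first variable, centered at $\xi_1$ and of radius at most $5$, that stays at distance at least $1$ from both zeros of the denominator. The maximum principle and \eqref{eq_S} give
\begin{equation}\label{eq_U}
|U(\xi)|\lesssim\exp\big((|\re\xi|+5)^2/(4a)\big).
\end{equation}
Let $\mathcal E(x):=K_0(\kappa|x|)/(2\pi)$ be the integrable fundamental solution of $\kappa^2-\Delta$, and put
\[
u:=\sum_{\gamma\in\Gamma}b_\gamma\,\mathcal E(\cdot-\gamma).
\]
Then $u$ is real and integrable, and $\int u(x)e^{iy\cdot x}dx=U(iy)$.

Choose $\delta\in(0,1)$ so that the points of $\Gamma$ are more than $4\delta$ apart. Let $\theta\geq0$ be a non-zero smooth radial function supported in $\{|x|<\delta\}$, and put $\Theta(\xi):=\int\theta(x)e^{\xi\cdot x}dx$. For every $m$ we have $|\Theta(\xi)|\lesssim(1+|\xi|)^{-m}e^{\delta|\re\xi|}$. Fourier inversion and a shift of the contour give
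\[
u*\theta(x)=\frac1{(2\pi)^2}\int_{\R^2}(U\Theta)(\eta+iy)\,e^{-(\eta+iy)\cdot x}\,dy,\qquad\eta\in\R^2,
\]
and a similar formula for the gradient. Taking $\eta=2ax$ and using \eqref{eq_U}, we see that $u*\theta$ and its gradient are $O(e^{-a|x|^2+C|x|})$.

By the mean value property for $\Delta u=\kappa^2u$, the function $u*\theta$ is a fixed positive multiple of $u$ at distance greater than $\delta$ from $\Gamma$. On the disk $\{|x-\gamma|\leq2\delta\}$, the function $u-b_\gamma\mathcal E(\cdot-\gamma)$ and its partial derivatives are smooth solutions of the same equation, so the maximum principle applies to them. Since $|b_\gamma|\lesssim e^{-a|\gamma|^2}$, we arrive at
\begin{equation}\label{eq_decay}
|u(x)|+|\nabla u(x)|\lesssim e^{-a|x|^2+C|x|}\big(1+\dist(x,\Gamma)^{-1}\big).
\end{equation}

\noindent{\bf Step 2}. Identify $\R^2$ with $\C$. Outside $\Gamma$, the real function $\psi:=e^{-\kappa x_1}u$ satisfies $\Delta\psi=-2\kappa\,\partial_1\psi$. Hence $g:=\partial_1\psi-i\partial_2\psi$ satisfies
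\[
\overline\partial g=-\kappa\re g.
\]
Thus $\overline\partial g=\alpha g$ with a measurable function $\alpha$, $|\alpha|\leq\kappa$. The function $g$ obeys a bound of the form \eqref{eq_decay}. It is not identically zero, because some $b_\gamma\neq0$. Fix $x_0\notin\Gamma$ with $g(x_0)\neq0$.

For $R>1$, let $\sigma$ be the Cauchy transform of the restriction of $\alpha$ to the disk $B:=\{|x-x_0|<2R\}$. Then $\overline\partial\sigma=\alpha$ in $B$, and $|\sigma|\leq CR$. By Weyl's lemma and \eqref{eq_decay}, the function $ge^{-\sigma}$ is meromorphic in $B$, with at most simple poles, all of them in $\Gamma$. Put $n(t):=\#\{\gamma\in\Gamma:|\gamma-x_0|\leq t\}$. Jensen's formula gives
\[
\log|g(x_0)|\leq\frac1{2\pi}\int_0^{2\pi}\log|g(x_0+Re^{i\phi})|\,d\phi+\int_0^R\frac{n(t)}t\,dt+CR.
\]
Since $\Gamma$ is separated, the mean of $\log(1+\dist(\cdot,\Gamma)^{-1})$ over the circle is bounded. So the first integral term is at most $-aR^2+CR$. The second is at most $(\frac\pi2D(\Gamma)+o(1))R^2$. Letting $R\to\infty$, we obtain $a\leq\frac\pi2D(\Gamma)$, contrary to the hypothesis. \qed

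\section{Sampling along curved arcs}\label{sec_samp}
We pass from uniqueness to stability by Beurling's method of weak limits \cite{be}, which is used for shift-invariant spaces in \cite{grs,ruz}.

\begin{proof}[Proof of Theorem \ref{th_samp}]
The norms $\|f\|_2$ and $\|c\|_2$ are equivalent on $V^2_a(\Gamma)$; see \cite{ag}. The upper bound follows from
\[
|f(x)|^2\lesssim\sum_\gamma|c_\gamma|^2e^{-a|x-\gamma|^2}
\]
and the separation of the points $b_j$.

For the lower bound, we claim that for each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\gamma_0\in\Gamma$ and $f\in V^2_a(\Gamma)$,
\begin{equation}\label{eq_local}
|c_{\gamma_0}|^2\leq C_\varepsilon\sum_je^{-|b_j-\gamma_0|}\int_{A_j}|f|^2\,ds+\varepsilon\sum_\gamma e^{-|\gamma-\gamma_0|}|c_\gamma|^2.
\end{equation}
Summing over $\gamma_0$ and choosing $\varepsilon$ small then finishes the proof.

Suppose that \eqref{eq_local} fails. After normalizing and translating by $-\gamma_0$, we obtain functions $f_\nu$ with
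\[
c^\nu_0=1,\qquad|c^\nu_\gamma|\leq\varepsilon^{-1/2}e^{|\gamma|/2},
\]
for which the weighted sum of integrals over the translated arcs tends to $0$. Along a subsequence, the coefficients converge and $f_\nu\to f$ locally uniformly. By a diagonal argument, we may also assume that the translated arcs converge locally to copies $b+\rho A$ of $A$, where $b$ runs through a relatively dense set. The limit $f$ vanishes on all these copies, and $c_0=1$.

Let $F$ be given by \eqref{eq_F}. Since $|c_\gamma|e^{-a|\gamma|^2/2}$ is bounded, $F(z/2)$ is the function associated with a non-zero element of $V^\infty_{a/2}(\Gamma)$. This element vanishes on all the arcs $2(b+\rho A)$.

If the leading form of the polynomial of $A$ has a non-zero real root, this contradicts Theorem \ref{th_plane}(a). Otherwise the real algebraic curve containing $A$ is bounded, so the arcs lie on infinitely many distinct curves. Taking sufficiently many of them contradicts Theorem \ref{th_plane}(b), in view of \eqref{eq_trace}.
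\end{proof}

\section{Postponed proofs}\label{sec_post}
\begin{proof}[Proof of Lemma \ref{lem_hess}]
Put $\Psi(x+iy):=\varphi(x)\chi(y)$ and write $z=w+\zeta e$. For almost every $w$, the function $F$ does not vanish identically on $w+\C e$. On such a line, $\Delta_\zeta\log|F|$ is $2\pi$ times the counting measure of the zeros. Since $\log|F|$ is locally integrable, Fubini's theorem gives
\[
\int_{\C^d}\log|F|\;\Delta_\zeta\Psi=2\pi\int_{H_e}\ \sum_{z\in w+\C e,\ F(z)=0}\Psi(z)\,dm(w).
\]
Now
\[
\Delta_\zeta\Psi=\chi(y)\,\partial_e^2\varphi(x)+\varphi(x)\,\partial_e^2\chi(y).
\]
The $\Pi$-periodizations of $\chi$ and $\partial_e^2\chi$ are $1$ and $0$, respectively. As $F$ is periodic, the integral on the left equals $|\Pi|\int N_F\,\partial_e^2\varphi\,dx$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_max}]
Fix $x\in\R$, and let $\zeta$ run through the zeros of $g$ modulo $2\pi i$, with multiplicity. The product
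\[
B(w):=\prod_{\re\zeta\geq x}\big(1-e^{w-\zeta}\big)\prod_{\re\zeta<x}\big(1-e^{\zeta-w}\big)
\]
defines a $2\pi i$-periodic entire function of finite order with the same zeros as $g$. By Hadamard's theorem, $g/B$ is the exponential of a polynomial. Periodicity then forces $g/B=\lambda e^{kw}$ with $k\in\Z$, so $|g/B|$ is constant on the line $\re w=x$.

On this line, the logarithm of the modulus of each factor of $B$ has mean zero and is at most $e^{-|x-\re\zeta|}$. It remains to note that
\[
\sum_\zeta e^{-|x-\re\zeta|}\leq\frac{2K}{1-e^{-1}}\leq4K.\qedhere
\]
\end{proof}

\end{document}
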